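\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Minimal flows, ergodic means, and the Boolean Prime Ideal Theorem\footnote{2020 AMS subject classification 03E25, 37B05, 43A07. Keywords: Boolean Prime Ideal Theorem, minimal flow, extreme Banach limit, intersection model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
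Zermelo--Fraenkel set theory with Dependent Choices and the Boolean Prime Ideal Theorem proves neither that every homeomorphism of a compact Hausdorff space has a minimal set, nor that it has an ergodic measure. In our model there are no extreme Banach limits.
\end{abstract}

\section{Introduction}

The Boolean Prime Ideal Theorem (BPI) is the part of the Axiom of Choice which is responsible for compactness. Over ZF, it yields Tychonoff's theorem for Hausdorff spaces, the Stone--\v Cech compactification, and the theorems of Hahn--Banach and Banach--Alaoglu. Together with the Axiom of Dependent Choices (DC), it therefore supplies most of the apparatus of topological dynamics. However, two basic existence theorems of that subject are proved by maximality arguments: every flow contains a minimal flow, and every flow with an invariant probability measure has an ergodic one. For metrizable flows, a recursion of length $\gw$ replaces Zorn's lemma in both. Another standard use of Zorn's lemma in the area is the construction of idempotent ultrafilters, and there Di Nasso and Tachtsis \cite{dt} showed that BPI is enough. This leaves the following problem.

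\begin{question}
\label{mainquestion}
Does ZF+DC+BPI prove that every homeomorphism of a nonempty compact Hausdorff space has a minimal set? Does it prove that there is an ergodic measure? In particular, does it prove that there is an extreme Banach limit?
\end{question}

\noindent We answer all three parts in the negative, and we do so for all countably infinite groups in a single model. Below, a mean on a group $\Gamma$ is a finitely additive probability measure on $\power(\Gamma)$, and invariance refers to left translations.

\begin{theorem}
\label{maintheorem}
If ZFC is consistent, then so is the conjunction of the following:
\begin{enumerate}
\item ZF+DC+BPI;
\item for every countably infinite group $\Gamma$, the flow $\beta\Gamma$ has no minimal subflow;
\item for every countably infinite group $\Gamma$, the set of invariant means on $\Gamma$ has no extreme point.
\end{enumerate}
\end{theorem}

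\noindent In this model, the Banach limits form a nonempty weak$^*$ compact convex set with no extreme point (Example~\ref{banachexample}), the shift on $\beta\mathbb{Z}$ has invariant measures but no ergodic one (Example~\ref{ergodicexample}), and $\beta\mathbb{N}$ has idempotents but no minimal left ideal (Example~\ref{idealexample}). Thus, while Jerison \cite{jerison} obtained all Banach limits as the closed convex hull of ultrafilter limits of averages, no construction from ultrafilters can be proved in ZF+DC+BPI to produce an extreme one.

We know of no earlier answer to Question~\ref{mainquestion}, even with DC omitted. Bell and Fremlin \cite{bf} proved that BPI and the Krein--Milman theorem together imply the Axiom of Choice. Their convex sets are built from an arbitrary family of sets, and the argument gives no information about invariant means. Indeed, a well-ordering of the reals suffices to produce minimal subflows of $\beta\mathbb{Z}$ and extreme Banach limits, and until recently the reals were well-ordered in the standard models of DC+BPI. Kowalczyk and Zapletal \cite{kz} found a model of DC and a large fragment of BPI with no Vitali set, and Zapletal \cite{z} then did the same for full BPI. As we will see, the absence of Vitali sets implies item (2). We do not know whether it implies item (3), and we use a different model for that.

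The guiding idea is taken from \cite[Section 5]{kz}. An object obtained by compactness can be integrated along an ultrafilter on $\gw$, after which it no longer notices finite changes of a generic sequence; a partition theorem keeps the ultrafilter available in the generic extension. Integer-valued invariants cannot be integrated in this way. To carry this out for full BPI we use intersection models as in \cite{z}. The main new step is to extract a suitable integer-valued invariant from minimality and from ergodicity.

Section~\ref{schemesection} defines the invariants, which we call thresholds. Section~\ref{towersection} associates with every group a system of sets, built somewhat like the Toeplitz sequences of \cite{oxtoby, downarowicz}. Sections~\ref{minimalsection} and~\ref{ergodicsection} use this system to show in ZF that minimal subflows and extreme means yield thresholds. Section~\ref{preservationsection} constructs a model of ZF+DC+BPI in which a certain threshold does not exist, and ends with the proof of Theorem~\ref{maintheorem}. The facts about intersection models are collected in Section~\ref{appendixsection}.

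Two natural questions are not settled by our arguments.

\begin{question}
Does ZF+DC prove that an extreme Banach limit yields a Vitali set?
\end{question}

\begin{question}
Does ZF+DC+BPI prove that the space of means on the free group on two generators contains a minimal nonempty closed convex invariant set? This is the usual first step in the construction of the Furstenberg boundary.
\end{question}

\noindent Our set theoretic notation is that of \cite{jech}. As in \cite{z}, a Vitali set is a subset of $2^\gw$ which meets each class of eventual equality in exactly one point. Filters are proper. A countable group comes with a fixed enumeration, and all choices of group elements are made according to it. The theorems and propositions of Sections~\ref{schemesection}--\ref{ergodicsection} are proved in ZF.

\section{Schemes and thresholds}
\label{schemesection}

The invariants we need are countable colorings of certain hypergraphs on products of finite sets.

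\begin{definition}
A \emph{scheme} is a sequence $\langle \Omega_m, a_m\colon m\in\gw\rangle$ in which $\Omega_m$ is a nonempty finite set of natural numbers and $a_m$ is a nonempty family of proper subsets of $\Omega_m$. Its \emph{space} is $Y=\prod_m a_m$. The scheme is \emph{thin} if
\[\sum_m\max_{u\in a_m}\frac{|u|}{|\Omega_m|}\leq\frac12.\]
\end{definition}

\begin{definition}
An \emph{edge at level $m$} is a finite set $e\subseteq Y$ whose elements agree at all coordinates above $m$ and satisfy $\bigcup_{y\in e}y(m)=\Omega_m$. A \emph{threshold} for the scheme is a function $J\colon Y\to\gw$ such that for every $m$, every edge at level $m$ contains a point $y$ with $J(y)>m$.
\end{definition}

\begin{example}
\label{binaryexample}
(The binary scheme) Let $\Omega_m=2$ and $a_m=\{\{0\},\{1\}\}$, and identify $Y$ with $2^\gw$. A threshold $J$ for this scheme yields a Vitali set. Indeed, two points whose last difference is at $m$ form an edge at level $m$. So, if $k$ is the least value of $J$ on a class of eventual equality, then all points of the class with value $k$ agree from $k$ on. There are finitely many of them, and we select the lexicographically least one.
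\end{example}

\begin{example}
\label{thinexample}
(The covering scheme) Let $\Omega_m=(m+1)2^{m+2}$ and let $a_m$ consist of all subsets of $\Omega_m$ of size $m+1$. This scheme is thin.
\end{example}

\noindent The size of a subfamily of $a_m$ will be measured as follows. For $b\subseteq a_m$, let $\phi_m(b)$ be the least cardinality of a subset of $\Omega_m$ which is contained in no element of $b$. Then $\phi_m$ is a submeasure: it vanishes on the empty family, it is monotone, and it is subadditive, since the union of witnesses for $b$ and $b'$ is a witness for $b\cup b'$. Moreover, $\phi_m(b)\geq 2$ holds exactly when $\bigcup b=\Omega_m$. In Example~\ref{thinexample}, $\phi_m(a_m)=m+2$.

\section{Towers and clocks}
\label{towersection}

Throughout this section, $\Gamma=\{g_0,g_1,\dots\}$ is a countably infinite group. We need a replacement for the partitions of $\mathbb{Z}$ into dyadic intervals.

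\begin{definition}
A partition $\cT$ of $\Gamma$, whose pieces we call \emph{tiles}, is \emph{bounded} if there is a finite set $D\subset\Gamma$, its \emph{bound}, such that $TT^{-1}\subseteq D$ for all $T\in\cT$. A \emph{tower} is a sequence $\langle\cT_j\colon j\in\gw\rangle$ of bounded partitions such that
\begin{enumerate}
\item every tile of $\cT_{j+1}$ is a union of tiles of $\cT_j$;
\item for every finite $F\subset\Gamma$ and all large $j$, every tile of $\cT_j$ contains a set of the form $Fc$ with $c\in\Gamma$.
\end{enumerate}
It is a \emph{F\o lner tower} if in addition $\lim_j\sup_{T\in\cT_j}|gT\setminus T|/|T|=0$ for every $g\in\Gamma$.
\end{definition}

\noindent For amenable groups we rely on the tiling theorem of Downarowicz, Huczek, and Zhang. For $\Gamma=\mathbb{Z}$ it is not needed, as the dyadic intervals form a F\o lner tower.

\begin{fact}
\label{tilingfact}
\textnormal{(ZFC, \cite{dhz})} If $\Gamma$ is amenable, $K\subset\Gamma$ is finite, and $\eps>0$, then there is a bounded partition of $\Gamma$ all of whose tiles $S$ satisfy $|gS\setminus S|<\eps|S|$ for every $g\in K$.
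\end{fact}

\begin{proposition}
\label{towerproposition}
The group $\Gamma$ has a tower. If there is an invariant mean on $\Gamma$, then $\Gamma$ has a F\o lner tower.
\end{proposition}

\begin{proof}
In both cases $\cT_0$ is the partition into singletons. Suppose that $\cT_j$ has been found, and let $D$ be its bound.

For the first assertion, put $F=\{1,g_0,\dots,g_j\}$ and $E=DF$. Let $C\subseteq\Gamma$ be a maximal set such that the sets $Ec$ for $c\in C$ are pairwise disjoint. By maximality, $\Gamma=E^{-1}EC$. A tile of $\cT_j$ which meets $Fc$ for some $c\in C$ is contained in $Ec$; assign it to this unique $c$. Assign each remaining tile to the first $c\in C$ such that the tile meets $E^{-1}Ec$. The union of the tiles assigned to $c$ contains $Fc$ and is contained in $DE^{-1}Ec$. These unions form the partition $\cT_{j+1}$.

For the second assertion, assume that the underlying set of $\Gamma$ is $\gw$ and work in $L[\Gamma]$. The group is amenable there. Otherwise it would have a paradoxical decomposition there by Tarski's theorem, and this contradicts the existence of an invariant mean in the universe. Apply Fact~\ref{tilingfact} with $K=D\cup\{g_0,\dots,g_j\}$ and a small $\eps$. For each resulting tile $S$, let $S'$ be the union of all tiles of $\cT_j$ whose first element lies in $S$. Then $S'\subseteq DS$, and every $t\in S\setminus S'$ satisfies $dt\notin S$ for some $d\in D$. Hence $|S'\triangle S|\leq 2|D|\eps|S|$. If $\eps$ is small enough, the sets $S'$ form a bounded partition $\cT_{j+1}$ such that $|g_iS'\setminus S'|<2^{-j}|S'|$ for all $i\leq j$. This gives the F\o lner condition. Item (2) follows from it, because a finite set $T$ with $\sum_{g\in F}|gT\setminus T|<|T|$ contains a point $c$ with $Fc\subseteq T$. Being a F\o lner tower is absolute between $L[\Gamma]$ and the universe.
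\end{proof}

Now fix a scheme and a tower. Write $\Pi_j=\prod_{m<j}\Omega_m$, and let $s_j$ be the largest size of a tile of $\cT_j$. Passing to a subsequence of the tower, we assume that for $j\geq 1$ every tile of $\cT_j$ has at least $2|\Pi_j|s_{j-1}$ elements. For $j\geq 1$ there is then a function $\eta_j\colon\Gamma\to\Pi_j$, the \emph{$j$-th clock}, such that

\begin{enumerate}
\item[(*)] $\eta_j$ is constant on the tiles of $\cT_{j-1}$, and on every tile $T\in\cT_j$ it attains each value in $\Pi_j$ at least $|T|/(2|\Pi_j|)$ times.
\end{enumerate}

\noindent To define it on $T$, go through the tiles of $\cT_{j-1}$ inside $T$ one by one, and give each the value which has so far been used on the fewest points. The numbers of points which received any two values never differ by more than $s_{j-1}$. So, in the end each of these numbers is at least $|T|/|\Pi_j|-s_{j-1}$, and (*) follows.

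For $t\in\Gamma$, let $\ell(t)$ be the least $n$ such that the tile of $\cT_n$ containing $t$ meets $\{g_0,\dots,g_n\}$. Put $E_n=\{t\colon\ell(t)>n\}$. This is the union of those tiles of $\cT_n$ which miss $\{g_0,\dots,g_n\}$. In particular, it is cofinite, and $\ell$ is constant on each of these tiles.

The following definition is the heart of the paper. A clock proposes a guess for each of the lower levels. At the first level where the guess falls into $y(m)$, the clock of that level takes over.

\begin{definition}
\label{ringdefinition}
Let $y\in Y$ and $t\in\Gamma$. By downward recursion on $m\leq\ell(t)$ we define whether level $m$ \emph{rings} at $y,t$. Level $\ell(t)$ rings. If $m<\ell(t)$ and $j$ is the least ringing level above $m$, then the \emph{guess} at level $m$ is
\[o_m(y,t)=\eta_j(t)(m)\in\Omega_m,\]
and level $m$ rings if and only if $o_m(y,t)\in y(m)$. For $k\leq n$, put
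\[Q_{k,n}(y)=\{t\in E_n\colon\text{no level $m$ with $k\leq m\leq n$ rings at $y,t$}\}.\]
\end{definition}

\begin{proposition}
\label{ringproposition}
Let $y\in Y$.
\begin{enumerate}
\item The guess $o_m(y,t)$ depends only on $t$ and on the coordinates of $y$ above $m$.
\item If $t,t'\in E_n$ lie in the same tile of $\cT_n$, then the same levels $\geq n$ ring at $y,t$ and at $y,t'$.
\item The sets $Q_{k,n}(y)$ decrease with $n$, and $Q_{k,n}(y)$ is a union of tiles of $\cT_n$.
\item If level $j\geq1$ rings at $y,t$ and $\eta_j(t)(m)\notin y(m)$ for all $m<j$, then $t\in Q_{0,j-1}(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (1) and (4) follow by downward induction on the level. So does (2), since $\ell(t)=\ell(t')$ and $\eta_j(t)=\eta_j(t')$ for all $j>n$. The first part of (3) is clear. For the second part, let $t\in E_n$ and let $j$ be the least ringing level above $n$. Then $t\in Q_{k,n}(y)$ holds if and only if $\eta_j(t)(m)\notin y(m)$ for all $m$ with $k\leq m\leq n$. By (2) and (*), both $j$ and $\eta_j(t)$ depend only on the tile of $\cT_n$ containing $t$.
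\end{proof}

\begin{proposition}
\label{filterproposition}
Suppose that $\cF$ is a filter on $\Gamma$ such that for every $y\in Y$, $Q_{m,m}(y)\in\cF$ holds for all but finitely many $m$. Then the scheme has a threshold.
\end{proposition}

\begin{proof}
Let $J(y)$ be the least $k$ such that $Q_{m,m}(y)\in\cF$ for all $m\geq k$. Suppose that $e$ is an edge at level $m$ and $J(y)\leq m$ for all $y\in e$. As $e$ is finite, there is a point $t\in\bigcap_{y\in e}Q_{m,m}(y)$. By Proposition~\ref{ringproposition}(1), the guess $o_m(y,t)$ is the same for all $y\in e$. It belongs to none of the sets $y(m)$ for $y\in e$, although these sets cover $\Omega_m$. This is a contradiction.
\end{proof}

\section{Minimal flows}
\label{minimalsection}

A filter on $\Gamma$ is invariant if it is closed under left translations. Under BPI, the nonempty closed invariant subsets of $\beta\Gamma$ correspond to invariant filters, with inclusion reversed. Minimal subflows therefore correspond to filters which are maximal among the invariant ones.

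\begin{theorem}
\label{minimaltheorem}
If some countably infinite group carries a maximal invariant filter, then every scheme has a threshold.
\end{theorem}

\begin{proof}
Let $\cF$ be such a filter on $\Gamma$. Fix a scheme and a tower, and use the notation of Section~\ref{towersection}. Call a set positive if it meets all elements of $\cF$. Positivity is invariant under translations, and if a finite union is positive then so is one of its terms. Every element of $\cF$ contains right translates of all finite sets, so it is infinite. By maximality, $\cF$ contains all cofinite sets.

We verify the assumption of Proposition~\ref{filterproposition}. Let $y\in Y$, omit it from the notation, and suppose that $Q_{j,j}\notin\cF$ for infinitely many $j$. For each such $j$, the set $R_j=E_j\setminus Q_{j,j}$ is positive.

\begin{claim}
For every $n\in\gw$ and every finite $F\subset\Gamma$, the set $Z_{n,F}=\{c\in\Gamma\colon Fc\subseteq Q_{0,n}\}$ is positive.
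\end{claim}

\begin{proof}
We may assume that $1\in F$. Choose $j>n$ such that $R_j$ is positive and every tile of $\cT_{j-1}$ contains a right translate of $F$. Choose $\pi\in\Pi_j$ such that $\pi(m)\notin y(m)$ for all $m<j$. The set $R_j$ is a union of tiles of $\cT_j$, and level $j$ rings on all of them. By (*), each of these tiles contains a tile of $\cT_{j-1}$ on which $\eta_j$ equals $\pi$. By Proposition~\ref{ringproposition}(4), the smaller tile is a subset of $Q_{0,n}$, and so it contains a point of $Z_{n,F}$. Thus $R_j\subseteq DZ_{n,F}$, where $D$ is a bound for $\cT_j$. One of the translates of $Z_{n,F}$ is then positive, and so is $Z_{n,F}$ itself.
\end{proof}

\noindent The sets $Z_{n,F}$ form a downward directed family, and $gZ_{n,F}=Z_{n,Fg^{-1}}$. By the claim, together with $\cF$ they generate an invariant filter. By maximality, they all belong to $\cF$. In particular, for every $n$ the set $Q_{0,n}=Z_{n,\{1\}}$ belongs to $\cF$, and so does its superset $Q_{n,n}$. This contradicts the assumption on $y$.
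\end{proof}

\begin{example}
Apply the theorem to the binary scheme of Example~\ref{binaryexample}. It follows in ZF that a maximal invariant filter on any countably infinite group yields a Vitali set. So, item (2) of Theorem~\ref{maintheorem} holds also in the model of \cite{z}.
\end{example}

\begin{example}
\label{idealexample}
In the model of Theorem~\ref{maintheorem}, the semigroup $\langle\beta\mathbb{N},+\rangle$ has no minimal left ideal, even though it has nonprincipal idempotents by \cite{dt}. Indeed, suppose that $L$ is a minimal left ideal. For every $q\in L$ we have $L=\beta\mathbb{N}+q$, which is the closure of $\{n+q\colon n\in\mathbb{N}\}$. Also, $1+L\subseteq L$ is a left ideal, so $1+L=L$. Thus $L$ would be a minimal subflow of $\beta\mathbb{Z}$.
\end{example}

\section{Ergodic means}
\label{ergodicsection}

For means, it is not enough that a ringing clock silences the lower levels somewhere. It has to do so on a fixed proportion of its tile. This is the reason for considering thin schemes.

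\begin{theorem}
\label{ergodictheorem}
If the set of invariant means on some countably infinite group has an extreme point, then every thin scheme has a threshold.
\end{theorem}

\begin{proof}
Let $\mu$ be an extreme invariant mean on $\Gamma$. Since $\Gamma$ is infinite, $\mu$ vanishes on finite sets. Fix a thin scheme and a F\o lner tower, and use the notation of Section~\ref{towersection}.

\begin{claim}
\label{densityclaim}
Let $R$ be a union of tiles of $\cT_j$, let $X\subseteq\Gamma$, and let $\delta\geq 0$. If $|X\cap T|\geq\delta|T|$ for all tiles $T\subseteq R$, then $\mu(X\cap R)\geq\delta\mu(R)$. The same holds with both inequalities reversed.
\end{claim}

\begin{proof}
For a tile $T\subseteq R$ with first element $c$, consider the pair $\langle Tc^{-1},(X\cap T)c^{-1}\rangle$. Only finitely many pairs occur, as $\cT_j$ is bounded. For one such pair $\langle S,S'\rangle$, let $C$ be the set of first elements of the corresponding tiles. The union of these tiles is the disjoint union of the sets $sC$ for $s\in S$. By invariance it has measure $|S|\mu(C)$, and its intersection with $X$ has measure $|S'|\mu(C)$. Now sum over the pairs.
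\end{proof}

\noindent Let $y\in Y$ and omit it from the notation. For $k\in\gw$, put $\gamma_k=\lim_n\mu(Q_{k,n})$. The limit exists because the sets decrease.

\begin{claim}
\label{zerooneclaim}
For every $k$, the number $\gamma_k$ is either $0$ or $1$.
\end{claim}

\begin{proof}
Define $\nu(X)=\lim_n\mu(X\cap Q_{k,n})$. This is a finitely additive measure of total mass $\gamma_k$, and $\nu\leq\mu$. We first show that it is invariant. Let $g\in\Gamma$, and let $B_n$ be the set of all $t$ such that $t$ and $gt$ lie in different tiles of $\cT_n$. For $T\in\cT_n$ we have $|B_n\cap T|=|gT\setminus T|$, so Claim~\ref{densityclaim} and the F\o lner condition give $\mu(B_n)\to 0$. Since $Q_{k,n}$ is a union of tiles of $\cT_n$, the set $Q_{k,n}\triangle g^{-1}Q_{k,n}$ is contained in $B_n$. For every $X\subseteq\Gamma$ it follows that
\[|\mu(gX\cap Q_{k,n})-\mu(X\cap Q_{k,n})|=|\mu(X\cap g^{-1}Q_{k,n})-\mu(X\cap Q_{k,n})|\leq\mu(B_n),\]
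and so $\nu(gX)=\nu(X)$.

Suppose now that $0<\gamma_k<1$. Then $\mu$ is a proper convex combination of the invariant means $\nu/\gamma_k$ and $(\mu-\nu)/(1-\gamma_k)$, and therefore $\mu=\nu/\gamma_k$. Since $\nu(Q_{k,n})=\gamma_k$ for all $n\geq k$, we get $\mu(Q_{k,n})=1$ for all $n\geq k$. Then $\gamma_k=1$, a contradiction.
\end{proof}

\begin{claim}
\label{positiveclaim}
There is $k$ such that $\gamma_k>0$.
\end{claim}

\begin{proof}
Let $n<n'$. For $j$ with $n<j\leq n'$, let $R_j$ be the set of all $t\in E_{n'}$ for which $j$ is the largest ringing level in the interval $(n,n']$. These sets partition $E_{n'}\setminus Q_{n+1,n'}$. By Proposition~\ref{ringproposition}(2), $R_j$ is a union of tiles of $\cT_j$.

Since the scheme is thin, at least half of the elements $\pi\in\Pi_j$ satisfy $\pi(m)\notin y(m)$ for all $m<j$. By (*), the clock $\eta_j$ attains such a value on at least a quarter of each tile of $\cT_j$. If the tile is contained in $R_j$, then all these points belong to $Q_{0,j-1}\subseteq Q_{0,n}$ by Proposition~\ref{ringproposition}(4). Apply Claim~\ref{densityclaim} to each $R_j$ and add up the results. As $E_{n'}$ is cofinite, we get
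\[\mu(Q_{0,n})\geq\tfrac14\bigl(1-\mu(Q_{n+1,n'})\bigr).\]
Letting $n'$ tend to infinity gives $\mu(Q_{0,n})\geq\frac14(1-\gamma_{n+1})$. So, either $\gamma_{n+1}>0$ for some $n$, or else $\gamma_0\geq\frac14$.
\end{proof}

\noindent By Claims~\ref{zerooneclaim} and~\ref{positiveclaim}, there is $k$ such that $\gamma_k=1$. For every $m\geq k$, the set $Q_{m,m}\supseteq Q_{k,m}$ then has measure one. As $y\in Y$ was arbitrary, Proposition~\ref{filterproposition} applies to the filter of sets of measure one.
\end{proof}

\begin{example}
\label{banachexample}
Banach limits correspond to the invariant means on $\mathbb{Z}$ which give measure one to $\mathbb{N}$. These form a face of the set of all invariant means on $\mathbb{Z}$. Hence there is no extreme Banach limit in the model of Theorem~\ref{maintheorem}. The set of Banach limits is nonempty and weak$^*$ compact there by BPI.
\end{example}

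\begin{example}
\label{ergodicexample}
In the same model, the shift on $\beta\mathbb{Z}$ has no ergodic invariant Borel probability measure. The restriction of such a measure to the clopen sets would be an extreme invariant mean by the usual Radon--Nikodym argument, which needs only DC and the compactness of $\beta\mathbb{Z}$.
\end{example}

\section{A preservation theorem}
\label{preservationsection}

It remains to find a model of BPI in which the covering scheme has no threshold. We follow the plan of \cite{z}, replacing the $\mathbb{E}_0$-forcing used there by a poset of the kind which appears in the proof of \cite[Theorem 5.1]{kz}.

Work in a ground model $V$ of ZFC and the Continuum Hypothesis. Fix a scheme such that $\lim_m\phi_m(a_m)=\infty$. We call the elements of $\gw_2\times\gw$ \emph{cells}; the cell $\langle\ga,m\rangle$ lies in column $\ga$ and at level $m$.

\begin{definition}
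The poset $P$ consists of all functions $p$ which assign to each cell $\langle\ga,m\rangle$ a nonempty set $p(\ga,m)\subseteq a_m$ so that
\begin{enumerate}
\item the set $\supp(p)=\{\ga\colon\exists m\ p(\ga,m)\neq a_m\}$ is countable;
\item $\limsup_m\phi_m(p(\ga,m))=\infty$ for every $\ga\in\gw_2$.
\end{enumerate}
It is ordered by inclusion in each cell. The poset $P_n$ is defined in the same way, using only the cells at levels $\geq n$.
\end{definition}

\noindent Each $P_n$ is a factor in a product decomposition of $P$. A filter $G\subset P$ generic over $V$ therefore restricts to generic filters $G_n\subset P_n$, and the models $V[G_n]$ decrease. Put $M=\bigcap_nV[G_n]$. The filter $G$ selects one element of $a_m$ in each cell $\langle\ga,m\rangle$, so each column $\ga$ gives a point $y_\ga\in Y$. This point and all its finite modifications belong to $M$.

\begin{theorem}
\label{preservationtheorem}
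The model $M$ satisfies ZF+DC+BPI, and the scheme has no threshold in $M$.
\end{theorem}

\noindent The proof needs a partition theorem of Shelah and Zapletal \cite{sz}, which extends work of Di Prisco, Llopis, and Todorcevic \cite{dlt}. We include a proof of the case we use, with explicit bounds. Given nonempty finite sets $b_k$ for $k\in\gw$, write
\[N_k=\prod_{l<k}|b_l|,\qquad w_k=2^{N_k}+1,\qquad r_k=2^{w_kN_k}.\]
These numbers depend only on the sets $b_l$ for $l<k$.

\begin{proposition}
\label{partitionproposition}
Suppose that $\psi_k$ is a submeasure on $b_k$ with $\psi_k(b_k)\geq(k+1)r_k^{k+2}$ for each $k$. Let $f_n\colon\prod_kb_k\to2$ for $n\in\gw$ be continuous functions and let $A\subseteq\gw$ be infinite. Then there are sets $b'_k\subseteq b_k$ with $\psi_k(b'_k)\geq k+1$ and an infinite set $A'\subseteq A$ such that the functions $f_n$ for $n\in A'$ are constant on $\prod_kb'_k$, all with the same value.
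\end{proposition}

\begin{proof}
A \emph{box} is a product $c=\prod_lc_l$ of nonempty sets $c_l\subseteq b_l$. Note that a continuous function from $\prod_lb_l$ to $2$ depends on finitely many coordinates.

\begin{claim}
\label{reductionclaim}
Let $c$ be a box, let $k\in\gw$, and let at most $w_k$ continuous functions from $\prod_lb_l$ to $2$ be given. There is a box $d\subseteq c$ on which these functions depend only on the coordinates below $k$, such that $d_l=c_l$ for $l<k$ and $\psi_l(d_l)\geq\psi_l(c_l)/r_l$ for $l\geq k$.
\end{claim}

\begin{proof}
Shrink the coordinates one at a time, from the last relevant one down to $k$. Suppose that $l\geq k$ and that on the current box the functions depend only on the coordinates $\leq l$. Each element of $c_l$ then induces a tuple of at most $w_l$ functions on $\prod_{i<l}c_i$. At most $r_l$ tuples occur. By subadditivity, one of them is induced by all elements of a set $d_l\subseteq c_l$ with $\psi_l(d_l)\geq\psi_l(c_l)/r_l$.
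\end{proof}

\noindent Call a box $c$ \emph{$k$-good} if $c_l=b_l$ for $l<k$ and $\psi_l(c_l)\geq\psi_l(b_l)/r_l^{l-k+1}$ for $l\geq k$. Let $W_k$ be the family of all finite sets $F\subset A$ such that the functions $f_n$ for $n\in F$ are equal to each other on some $k$-good box. This family is closed under subsets and contains all singletons from $A$. We view it as a tree under end-extension.

\begin{claim}
One of the trees $W_k$ has an infinite branch.
\end{claim}

\begin{proof}
Suppose not. Among the trees $W_{k,n}=\{F\in W_k\colon F\cap n=\emptyset\}$, choose one of least rank $\rho$, and fix its indices $k$ and $n$. For $i\in A\setminus n$, the tree
\[S_i=\{F\subset A\setminus(i+1)\colon\{i\}\cup F\in W_k\}\]
has rank smaller than $\rho$. The rank of a finite union of trees is the maximum of their ranks. Therefore, no tree $W_{k',n'}$ is covered by finitely many of the trees $S_i$.

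Write $w=w_k$. By recursion, we can now choose numbers $k<l_0<\dots<l_w$ and nonempty sets $F_0,\dots,F_{w-1}\subset A\setminus n$, each lying above the previous one, so that for every $j<w$
\begin{itemize}
\item $F_j\in W_{l_j}$, as witnessed by an $l_j$-good box $c^j$;
\item $F_j\notin S_{\min F_i}$ for all $i<j$;
\item the functions with indices in $F_j$ depend only on the coordinates below $l_{j+1}$.
\end{itemize}
Here $F_0$ is any singleton, and the later sets are nonempty because each $S_i$ contains the empty set.

Let $c$ be the box with $c_l=c^j_l$ if $l_j\leq l<l_{j+1}$, and $c_l=b_l$ at all other coordinates. This box is $(k+1)$-good. For each $j<w$, the functions with indices in $F_j$ are equal on $c$, since $c_l\subseteq c^j_l$ for all $l<l_{j+1}$. Take one function from each of the $w$ groups and apply Claim~\ref{reductionclaim}. The result is a $k$-good box on which they depend only on the coordinates below $k$. As $w>2^{N_k}$, two of them are equal on this box. So there are $i<j$ with $F_i\cup F_j\in W_k$, which contradicts $F_j\notin S_{\min F_i}$.
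\end{proof}

\noindent Let $A'\subseteq A$ be an infinite set all of whose finite initial segments belong to $W_k$. The $k$-good boxes form a closed subset of the compact space $\prod_l\power(b_l)$, and the equality of two of our functions on a box depends on finitely many coordinates of the box. By compactness, there is a single $k$-good box on which all functions $f_n$ for $n\in A'$ are equal. Apply Claim~\ref{reductionclaim} once more, with $0$ in place of $k$, to make one of them constant. The $l$-th side of the resulting box has submeasure at least $\psi_l(b_l)/r_l^{l+2}\geq l+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{preservationtheorem}]
By Fact~\ref{modelfact}, $M$ satisfies ZF+DC, and BPI in $M$ follows from the next claim. The fusion in its proof is the standard one for such products; see for example \cite{gs}.

\begin{claim}
\label{ultrafilterclaim}
There is a nonprincipal ultrafilter $U$ on $\gw$ in $V$ which generates an ultrafilter in $V[G]$.
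\end{claim}

\begin{proof}
There are only $\aleph_1$ many systems $\langle b_k,\psi_k,f_n\colon k,n\in\gw\rangle$ as in Proposition~\ref{partitionproposition} in which the sets $b_k$ are hereditarily finite. Build an $\gw_1$-sequence of infinite subsets of $\gw$, decreasing modulo finite sets, which for each such system contains a set $A'$ as in the conclusion of the proposition. Let $U$ be a nonprincipal ultrafilter containing all sets on the sequence.

Let $p\in P$ be a condition with nonempty support and let $\dot x$ be a name for a subset of $\gw$. If $F$ is a finite set of cells and $s\in\prod_{z\in F}p(z)$, write $p|s$ for the condition obtained from $p$ by replacing $p(z)$ with $\{s(z)\}$ for all $z\in F$. For every $n$ there is $p'\leq p$, equal to $p$ on $F$, such that each $p'|s$ decides the statement $n\in\dot x$. To find it, go through the finitely many functions $s$. At each step strengthen the current condition below $s$ to decide the statement, and then restore its values on $F$.

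Using this, build conditions $p=p_0\geq p_1\geq\dots$ and finite sets $F_0\subseteq F_1\subseteq\dots$ of cells so that $p_{n+1}$ equals $p_n$ on $F_n$ and each $p_{n+1}|s$ for $s\in\prod_{z\in F_n}p_n(z)$ decides $n\in\dot x$. Write $S=\bigcup_n\supp(p_n)$. By bookkeeping, arrange that $\bigcup_nF_n=S\times\gw$, and that for all $\ga\in S$ and $k\in\gw$ there are $n$ and $\langle\ga,m\rangle\in F_n$ with $\phi_m(p_n(\ga,m))\geq k$. Then $q(z)=\bigcap_np_n(z)$ defines a condition below all $p_n$.

By recursion, choose distinct cells $z_k=\langle\ga_k,m_k\rangle$ in $S\times\gw$ so that each column in $S$ is used infinitely often, and the sets $b_k=q(z_k)$ with the submeasures $\psi_k=\phi_{m_k}$ satisfy the assumption of Proposition~\ref{partitionproposition}. Shrink $q$ to singletons at all other cells of $S\times\gw$. Every point $u\in\prod_kb_k$ now determines a selection $s$ on $F_n$; let $f_n(u)$ be the truth value of $n\in\dot x$ forced by $q|s$. The functions $f_n$ are continuous. By the choice of $U$, there are sets $b'_k$ and $A'\in U$ as in the proposition. Replacing each $q(z_k)$ with $b'_k$ gives a condition, since $\psi_k(b'_k)\geq k+1$. This condition forces $A'\subseteq\dot x$ or it forces $A'\cap\dot x=\emptyset$.
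\end{proof}

\noindent Suppose now that some condition $p\in P$ forces $\dot J$ to be a threshold for the scheme in $M$. For each $\ga\in\gw_2$, choose a condition $p_\ga\leq p$ and a number $k_\ga$ such that $p_\ga\Vdash\dot J(\dot y_\ga)=k_\ga$. Then choose $m_\ga\geq k_\ga$ such that $\phi_{m_\ga}(p_\ga(\ga,m_\ga))\geq2$.

By the Continuum Hypothesis, there is a set $I\subseteq\gw_2$ of size $\aleph_2$ with the following properties. The numbers $m_\ga$ for $\ga\in I$ are all equal to some $m$. The sets $\supp(p_\ga)\cup\{\ga\}$ for $\ga\in I$ form a $\Delta$-system with a root $h$ disjoint from $I$. Finally, the conditions $p_\ga$ for $\ga\in I$ agree on the columns in $h$. Let $q$ be the condition which is equal to them on these columns and trivial elsewhere. Since $\supp(p)\subseteq h$, we have $q\leq p$.

The condition $q$ forces $\dot J$ to belong to $V[\dot G_{m+1}]$. So, there are $r\leq q$ and a $P_{m+1}$-name $\tau$ such that $r\Vdash\dot J=\tau/\dot G_{m+1}$. As $\supp(r)$ is countable, there is $\ga\in I$ such that $\supp(r)$ is disjoint from $(\supp(p_\ga)\cup\{\ga\})\setminus h$. Let $s$ be equal to $p_\ga$ on the columns in the latter set, and to $r$ on all other columns. Then $s\leq r$, $s\leq p_\ga$, and the family $b=s(\ga,m)=p_\ga(\ga,m)$ covers $\Omega_m$.

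Let $G\subset P$ be a generic filter containing $s$, and put $J=\dot J/G$. For $u\in b$, let $y^u\in Y$ be the point $y_\ga$ with its $m$-th entry changed to $u$. The transposition of $y_\ga(m)$ and $u$, applied in the single cell $\langle\ga,m\rangle$, is an automorphism of $P$ in $V$ which fixes $s$. It moves $G$ to a generic filter $G^u$ which contains $s$, has the same restriction to $P_{m+1}$ as $G$, and evaluates $\dot y_\ga$ as $y^u$. Since $s\leq r$,
\[\dot J/G^u=\tau/G_{m+1}=J.\]
Since $s\leq p_\ga$, it follows that $J(y^u)=k_\ga\leq m$ for every $u\in b$. However, $\{y^u\colon u\in b\}$ is an edge at level $m$ in the model $M$. This contradicts the assumption that $J$ is a threshold.
\end{proof}

\noindent We can now prove Theorem~\ref{maintheorem}. Start in a model of ZFC and the Continuum Hypothesis, and form the model $M$ for the covering scheme of Example~\ref{thinexample}. Then

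\begin{itemize}
\item $M$ satisfies ZF+DC+BPI, and the scheme has no threshold there, by Theorem~\ref{preservationtheorem};
\item in $M$, no countably infinite group carries a maximal invariant filter, by Theorem~\ref{minimaltheorem}, so no flow $\beta\Gamma$ for such a group has a minimal subflow;
\item in $M$, no countably infinite group carries an extreme invariant mean, by Theorem~\ref{ergodictheorem} and the thinness of the scheme.
\end{itemize}

\noindent Thus, $M$ satisfies all three items of Theorem~\ref{maintheorem}.

\section{Appendix: intersection models}
\label{appendixsection}

The following fact is due to Larson and Zapletal \cite[Section 4.2]{lz} and Zapletal \cite[Section 2]{z}. We recall the argument in the notation of Section~\ref{preservationsection}.

\begin{fact}
\label{modelfact}
The class $M=\bigcap_nV[G_n]$ is a model of ZF+DC. If a nonprincipal ultrafilter $U\in V$ on $\gw$ generates an ultrafilter in $V[G]$, then $M$ satisfies BPI.
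\end{fact}

\begin{proof}
The model $V[G_n]$ contains the sequence $\langle G_k\colon k\geq n\rangle$. For each ordinal $\lambda$, it can therefore compute the set of all elements of $M$ of rank below $\lambda$, using a sufficiently large set of names from $V$. So this set belongs to $M$. The class $M$ is then transitive, almost universal, and closed under the G\"odel operations, and it satisfies ZF by \cite[Theorem 13.9]{jech}. Below, ``first'' refers to a well-ordering in $V$ of a sufficiently large set of names.

For DC, let $R\in M$ be a relation on a set $X\in M$ such that every point has an $R$-successor, and let $x_0\in X$. Let $x_{k+1}$ be the value of the first $P_k$-name which $G_k$ evaluates as an $R$-successor of $x_k$. The model $V[G_n]$ can run this recursion starting from $x_n$, and it contains the finitely many earlier terms. Hence the whole sequence belongs to $M$.

For BPI, let $B\in M$ be a nontrivial Boolean algebra. Each model $V[G_k]$ satisfies the Axiom of Choice. Let $F_k$ be the value of the first $P_k$-name which $G_k$ evaluates as an ultrafilter on $B$, and put
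\[F=\{b\in B\colon\exists A\in U\ \forall k\in A\ b\in F_k\}.\]
This is an ultrafilter on $B$, because $U$ generates an ultrafilter in $V[G]$. Since $U$ is nonprincipal, $F$ can be computed from $U$ and any tail $\langle F_k\colon k\geq n\rangle$, and this tail belongs to $V[G_n]$. Hence $F\in M$.
\end{proof}

\end{document}
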